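\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ct}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
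\newcommand{\ra}{\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}}

\begin{document}
\title[Brox's diffusion on resistance spaces]{Non-reversible Random Walks in Random Environments and Brox's Diffusion on Resistance Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinai's walk with a weakened disorder converges to Brox's diffusion on the line. We extend the limit process, and a quantitative coupling, to spaces with cycles, where the walk is no longer reversible. A canonical Brox diffusion is constructed on every compact resistance space with a local form and finite box dimension, a class which contains fractals of spectral dimension arbitrarily close to two. It is the quenched scaling limit of random walks in Dirichlet environment, with a polynomial rate for the invariant measure and the Green function. The same limit is obtained for all independent environments which match finitely many moments. The proof combines statistical time reversal with the Gaussian Poincar\'e inequality.
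\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sinai's walk \cite{Si} is the nearest neighbour chain on $\mathbb Z$ whose probabilities $\omega_x$ of a right step are i.i.d.\ with $\E\log((1-\omega_x)/\omega_x)=0$. Its continuous counterpart is Brox's diffusion \cite{Br}, a Brownian motion whose drift is a spatial white noise. Seignourel \cite{Se} proved that the walk converges to the diffusion when the disorder is weakened along with the mesh $\delta$. Geng, Gradinaru and Tindel \cite{GGT} then coupled the two models and obtained a quenched rate of about $\delta^{1/17}$. They chose the rough path method of \cite{DD} with a view to higher dimensions.

This raises the question of what becomes of the Sinai--Brox limit when the line is replaced by a richer space. There are two obstacles. First, a white noise drift on $\mathbb R^d$ has regularity just below $-d/2$ and is critical for $d=2$, while the multidimensional theory of \cite{CC} requires a regularity above $-2/3$. The natural range for a limit of Brox type is thus that of dimensions below two, where the interesting spaces are fractals. Second, a walk in an independent environment is not reversible once the graph has a cycle. One loses the scale function, as well as the electrical methods of \cite{Cr}, which give Brox type limits on trees \cite{An}.

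In this article we treat the whole range of dimensions below two. Let us first describe the discrete model.

\begin{defn}\label{def:model}
A \emph{network} $\cn$ is a finite connected graph with vertex set $V$ and root $o$. Its set $E$ of directed edges $e=(e^-,e^+)$ is stable under the reversal $e\mapsto\check e$, and carries conductances $c_e=c_{\check e}>0$. We equip $V$ with the effective resistance metric $R$. The \emph{environment} is a family of independent variables $W_e\sim\mathrm{Gamma}(c_e,1)$, $e\in E$, and we set
\[
Lf(x)\triangleq\sum_{e^-=x}W_e\,\big(f(e^+)-f(e^-)\big).
\]
We call $\pi$ the invariant measure of $L$ with $\pi(o)=1$, and $G$ the Green function of $L$ killed at $o$. Given a positive measure $\mu$ on $V$, the \emph{walk} $X$ has generator $\mu(x)^{-1}L$.
\end{defn}

The jump chain of $X$ is the random walk in Dirichlet environment with weights $c$. Its annealed law is the directed edge reinforced random walk \cite{ST}. On $\mathbb Z$ with $c_e=a$ it is Sinai's walk with $\omega_x\sim\mathrm{Beta}(a,a)$. Notice that $\sum_x u(x)Lf(x)$ has variance $\sum_e c_e\,u(e^-)^2(f(e^+)-f(e^-))^2$, which is the variance of a white noise tested against the one-form $u\,df$. In this sense $L$ is a Laplacian with a white noise drift.

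\begin{defn}\label{def:class}
Fix $K,\nu\ge1$. We write $\cn\in\mathfrak N(\delta)$ if the following holds.

\noindent(H1) The diameter of $(V,R)$ lies in $[1/K,K]$, and for every $r\in(0,1]$ the set $V$ can be covered by at most $Kr^{-\nu}$ balls of radius $r$.

\noindent(H2) For every edge, $c_e\ge\delta^{-1}(1+\log|E|)$.

\noindent A \emph{$\delta$-correspondence} between two rooted metric spaces is a relation $\cc$ which projects onto both spaces, contains the pair of roots, and satisfies $|R(x,y)-R'(x',y')|\le\delta$ for $(x,x'),(y,y')\in\cc$. An \emph{approximating sequence} for a rooted compact space $(F,R,o)$ is a sequence $\cn_n\in\mathfrak N(\delta_n)$, with $K,\nu$ fixed and $\delta_n\to0$, together with $\delta_n$-correspondences $\cc_n$ between $V_n$ and $F$.
\end{defn}

Our first result says that the law of $(\pi,G)$ is a H\"older continuous function of the resistance metric. The two graphs need not resemble each other in any other way.

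\begin{thm}\label{thm:coupling}
There exists $\kappa=\kappa(\nu)>0$ with the following property. Let $\cn,\cn'\in\mathfrak N(\delta)$ be related by a $\delta$-correspondence $\cc$. Then the two environments can be coupled so that, for every $p\ge1$, with probability at least $1-C_{p,K,\nu}\,\delta^p$,
\[
|\pi(x)-\pi'(x')|+|G(x,y)-G'(x',y')|\le\delta^{\kappa}\qquad\text{for all }(x,x'),(y,y')\in\cc .
\]
\end{thm}

Our second result is the scaling limit. We refer to \cite{Ki} for resistance forms. Such a form is \emph{local} if functions with disjoint supports are orthogonal.

\begin{thm}\label{thm:limit}
\textnormal{(i)} Every compact resistance space with a local form, more than one point and finite upper box dimension has an approximating sequence.

Let now $(F,R,o)$ be any space with an approximating sequence $(\cn_n,\cc_n,\delta_n)$.

\noindent\textnormal{(ii)} There is a random pair $(\pi,G)$ of continuous functions on $F$ and $F^2$, with $\pi>0$, whose law depends only on $(F,R,o)$. It can be coupled with $(\pi_n,G_n)$ so that, with probability at least $1-C\delta_n^\kappa$,
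\[
|\pi_n(x)-\pi(u)|+|G_n(x,y)-G(u,v)|\le C\delta_n^\kappa\qquad\text{for all }(x,u),(y,v)\in\cc_n .
\]

\noindent\textnormal{(iii)} Let $p_n:V_n\to F$ have its graph in $\cc_n$. Assume that $\mu_n\circ p_n^{-1}$ converges weakly to a finite measure $\mu$ with full support. Almost surely, $(\pi,G,\mu)$ determines a conservative Feller process on $F$ with continuous paths and invariant measure $\pi\mu$. If $p_n(x_n)\to x$, the quenched law of $p_n(X^n)$ started from $x_n$ converges in distribution to the law of this process started from $x$, as random measures on Skorokhod space.

\noindent\textnormal{(iv)} Replace the $W_e$ by independent positive variables $\hat W_e$. Set $\zeta_e=\log(W_e/c_e)$ and $\hat\zeta_e=\log(\hat W_e/c_e)$. Assume that for some integer $m\ge2$ and some constant $K'$,
\begin{equation}\label{eq:match}
\sum_{j=1}^m\big|\E\hat\zeta_e^{\,j}-\E\zeta_e^j\big|+\E|\hat\zeta_e|^{m+1}\le K'c_e^{-\frac{m+1}2},
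\qquad(\log|V_n|)^m\sum_{e\in E_n}c_e^{-\frac{m+1}2}\longrightarrow0 .
\end{equation}
Then $(\hat\pi_n,\hat G_n)$ converges in law to the same pair $(\pi,G)$, uniformly along $\cc_n$, and \textnormal{(iii)} remains true.
\end{thm}

We call the process in (iii) the \emph{Brox diffusion} on $(F,R,\mu)$. Let us comment on these statements.

\noindent{\bf (1)}\quad On $[0,1]$ we recover Brox's diffusion with reflection at the endpoints. On the Sierpi\'nski gasket the rate is exponential in the level of the graph, $m=4$ suffices in \eqref{eq:match}, and the limit is non-reversible with positive probability. See Section~\ref{sec:examples}.

\noindent{\bf (2)}\quad The exponent $\nu$ is arbitrary. A self-similar space of resistance dimension $\nu$ has spectral dimension $2\nu/(\nu+1)$, so no threshold below two appears. We assume no self-similarity, finite ramification, volume doubling or heat kernel bound. For instance (i) applies to the planar Sierpi\'nski carpet with the form of \cite{BB}.

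\noindent{\bf (3)}\quad The closest results we know concern reversible walks, on trees \cite{An} or in a log-correlated potential \cite{ABK}, and reinforced walks on the line or on trees \cite{LST,AA}. Deterministic drifts on resistance spaces, regular enough to be form perturbations, are approximated in \cite{HM,It}. Wick renormalized equations on rough spaces are studied in \cite{CY}. We are not aware of an earlier construction of a white noise drift on a space with cycles at all scales.

\noindent{\bf (4)}\quad Our exponent $\kappa$ is small, and we claim no improvement of \cite{GGT} on the line. We only treat compact spaces. Without the moment condition \eqref{eq:match} we expect that a deterministic drift has to be subtracted in general, and we prove nothing in that case.

The proof has three ingredients. The first is Sabot's lemma \cite{Sa1} that a Dirichlet environment is invariant in law under time reversal. It gives exact identities for the \emph{means} of $\log\pi$ and of the inverse of $\pi L$. The \emph{derivatives} of these two objects with respect to the noise are explicit functions of the objects themselves, so the Poincar\'e inequality closes the system. The idea of fixing means and estimating fluctuations by a spectral gap comes from \cite{LOTT,HS}. Here we apply it directly to the solution, with no expansion.

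The second ingredient provides a small parameter. After gluing an $\ep$-dense set into a single point, the system becomes a contraction with ratio $\ep^{1/3}$. Two networks can then be compared up to any fixed power of $\ep$, which pays for undoing the gluing. The third ingredient is a coupling of the two noises through the trace of the networks on a finite set. It plays the role of the Koml\'os--Major--Tusn\'ady coupling in \cite{GGT}.

The article is organized as follows. Section~\ref{sec:prelim} collects estimates on networks and on the environment. Section~\ref{sec:apriori} contains the derivative formulas and the a priori bounds. The coupling is built in Section~\ref{sec:coupling}, and Theorem~\ref{thm:coupling} is proved in Section~\ref{sec:conv}. Section~\ref{sec:brox} is devoted to Theorem~\ref{thm:limit} and to examples.

\section{Random walk in Dirichlet environment}\label{sec:prelim}

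Until the end of Section~\ref{sec:conv}, all networks belong to $\mathfrak N(\delta)$ and $\delta$ is small. We use a moment version of the stochastic domination notation of \cite{EKY}.

\begin{notation}\label{not:prec}
The constants $C,\kappa>0$ may change from line to line. The constant $C$ depends on $K$ and $\nu$. Exponents, including $\kappa$, depend on $\nu$ only. A \emph{scale} is a number in $[\delta,\delta^a]$, where $a>0$ does not depend on $\delta$.

For a deterministic $b>0$ we write $Y\prec b$ if for all $p\ge1$ and $\gamma>0$ we have $\|Y\|_{L^p}\le\delta^{-\gamma}b$ when $\delta\le\delta_0$. Here $\delta_0$ depends on $p,\gamma,K,\nu$ and on the exponents $a$ of the scales involved. It does not depend on the network, nor on the deterministic sets and functions which enter $Y$. An event is \emph{overwhelming} if its complement has probability $O(\delta^p)$ for every $p$.
\end{notation}

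The relation $\prec$ is stable under products, sums, weighted $\ell^2$ sums, and maxima of $\delta^{-C}$ variables. If $Y\prec b$, then $|Y|\le\delta^{-\gamma}b$ is overwhelming for each $\gamma>0$. Conversely, suppose that $Y\prec1$ and that $|Y|\le Y'$ on an overwhelming event, where $Y'\prec b$ and $b\ge\delta^C$. Then $Y\prec b$.

\subsection{Preliminaries on networks}

Set $\nabla_ef=f(e^+)-f(e^-)$, $\ch=\ell^2(E)$ and $df=(\sqrt{c_e/2}\,\nabla_ef)_{e\in E}$. For functions on $V$ we write $\la f,g\ra=\la df,dg\ra$ and $\|f\|=\|df\|$. Thus $R(x,y)=\sup\{|f(x)-f(y)|^2:\|f\|\le1\}$. As in the calculus of one-forms of \cite{CS}, functions act on $\ch$. The vectors $uw$, $u^+w$ and $u^\circ w$ are obtained by multiplying $w_e$ by $u(e^-)$, by $u(e^+)$, and by the average $u^\circ_e$ of these two values. We have
\begin{equation}\label{eq:leibniz}
d(uf)=u\,df+f^+du .
\end{equation}

For $\emptyset\ne B\subset V$, let $\cf_B$ be the Hilbert space of functions vanishing on $B$. Define $k_x\in\cf_B$ by $f(x)=\la f,k_x\ra$ for $f\in\cf_B$. The set $B$ is \emph{$r$-dense} if every vertex is within distance $r$ of a point of $B$. In this case, for any orthonormal basis $(u_j)$ of $\cf_B$ and any $f\in\cf_B$,
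\begin{equation}\label{eq:kernel}
\sum_ju_j(x)^2=\|k_x\|^2=R(x,B)\le r,\qquad\|f\|_\infty\le\sqrt r\,\|f\|,\qquad\|k_x-k_y\|^2\le R(x,y).
\end{equation}
If $B\subset S$, the orthogonal complement of $\cf_S$ in $\cf_B$ is spanned by $\{k_s:s\in S\}$. It consists of the functions of $\cf_B$ which are harmonic off $S$. Harmonicity always refers to the conductances $c$.

For $s\in S$, let $h_s$ be harmonic off $S$ and equal to $\mathbf 1_s$ on $S$, and set $H_Su=\sum_su(s)h_s$. An \emph{$r$-net} is an $r/2$-separated and $2r$-dense set. It has at most $Cr^{-\nu}$ points. The energy of a minimum of functions is at most the sum of their energies, so
\begin{equation}\label{eq:cap}
R(x,B)^{-1}\le\sum_{b\in B}R(x,b)^{-1},\qquad\text{and}\qquad\|h_s\|^2\le Cr^{-\nu-1}\ \text{ if $S$ is an $r$-net}.
\end{equation}

\begin{lem}\label{lem:net}
Let $r$ be a scale and let $S$ be an $r$-net.

\noindent\textnormal{(i)} For every $x\in V$ we have $\sum_sh_s(x)R(x,s)\le Cr^{1/(2\nu+2)}$.

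\noindent\textnormal{(ii)} After removing two points, or a ball of radius $r$, the set $S$ is still $15r$-dense.
\end{lem}

\begin{proof}
(i) Let $\ell=r^{1/(2\nu+2)}$, let $T$ be an $\ell$-net and let $t\in T$. Complete an orthonormal basis of $\cf_T$ into a basis $(u_j)$ of $\cf_{\{t\}}$ by adding $|T|-1$ functions. In the sum $R(x,s)=\sum_j(u_j(x)-u_j(s))^2$, the first group contributes at most $8\ell$. For an added function, $f=(u_j-u_j(x))^2$ satisfies $f(x)=0$ and $\|f\|\le2\sqrt K$. Hence $H_Sf(x)\le\|f-H_Sf\|_\infty\le C\sqrt r$ by \eqref{eq:kernel}. The total is at most $C(\ell+\ell^{-\nu}\sqrt r)\le C\ell$.

(ii) Neighbours are at distance at most $\delta\le r$ by (H2), and the diameter is at least $1/K$. So for each $x$ there are vertices whose distances to $x$ lie in $[6r,7r]$ and $[12r,13r]$. Hence there are points of $S$ whose distances to $x$ lie in $[0,2r]$, $[4r,9r]$ and $[10r,15r]$. One of them survives.
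\end{proof}

\subsection{Gaussian parametrization of the environment}

Let $\xi$ be a standard Gaussian vector in $\ch$. We realize the environment as $W_e=c_e\exp(\tau_e(\xi_e)/\sqrt{c_e})$, where $\tau_e$ is smooth and increasing, and we denote by $D$ the derivative in $\xi$. We shall use the Gaussian Poincar\'e inequality \cite[Theorem 2.2]{Pi} in the following form. If $\Phi$ is a smooth Hilbert-valued function of a standard Gaussian vector and $p\ge2$, then
\begin{equation}\label{eq:poincare}
\big\|\Phi-\E\Phi\big\|_{L^p}\le C_p\,\big\|\,\|D\Phi\|_{\HS}\big\|_{L^p},
\end{equation}
where $C_p$ does not depend on the dimensions. We also recall the bounds, which follow from the standard estimates on $(\log\Gamma)'$ and $(\log\Gamma)''$,
\begin{equation}\label{eq:mgf}
|\E\zeta_e|\le1/c_e,\qquad\log\E e^{s(\zeta_e-\E\zeta_e)}\le Cs^2/c_e\quad\text{for }|s|\le c_e/2 .
\end{equation}

\begin{lem}\label{lem:gamma}
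Let $\Delta=\max_e|\zeta_e|$. Then $\E e^{\Delta/(2\sqrt\delta)}\le C$ and $\max_e|\tau_e'(\xi_e)-1|\prec\sqrt\delta$.
\end{lem}

\begin{proof}
Let $c_*=\min_ec_e$ and $s=c_*\sqrt\delta/2$. By \eqref{eq:mgf} and (H2), $\E e^{s\Delta}\le2|E|e^{C\delta c_*}\le e^{C\delta c_*}$. Jensen's inequality with the exponent $1/(\delta c_*)\le1$ gives the first claim.

For the second claim, fix an edge and drop it from the notation. The variable $\tau(\xi)$ has a log-concave density $f_c(y)$, proportional to $\exp(y\sqrt c-ce^{y/\sqrt c})$, and its median is in $[-1,0]$. Let $f_\infty$ be the standard Gaussian density. Let $m_c(y)=f_c(y)^{-1}\int_y^\infty f_c$, and define $m_\infty$ in the same way. Take $x\ge0$ and $y=\tau(x)$. The case $x\le0$ is identical with left tails. Equality of the two tails gives
\[
\tau'(x)=m_c(y)/m_\infty(x).
\]
Since $m_c$ is decreasing, $\tau'(x)\le C(1+|x|)$.

Suppose now that $\theta=(1+|y|)/\sqrt c$ is below a small constant $\theta_0$. The formulas of Taylor and Stirling give
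\[
m_c(y)=m_\infty(y)(1+O(\theta)),\qquad\log f_c(y)=\log f_\infty(y)+O(\theta(1+y^2)).
\]
So the logarithms of the Gaussian tails at $x$ and $y$ differ by $O(\theta(1+y^2))$, whence $|x-y|=O(\theta(1+|y|))$. Consequently $m_\infty(x)=m_\infty(y)(1+O(\theta))$ and $\tau'(x)=1+O(\theta)$.

Thus $|\tau_e'(\xi_e)-1|\le C(\sqrt\delta+\Delta)$ unless $|\zeta_e|>\theta_0/2$. This exception has probability at most $2e^{-c_*/C}$. By the crude bound on $\tau'$, the exceptions contribute at most $C_p|E|e^{-c_*/C}\le C_pe^{-1/(C\delta)}$ to the $p$-th moment of the maximum.
\end{proof}

\subsection{Time reversal and the potential}

Let $B\ne\emptyset$. We call $G_B$ the Green function of $L$ killed on $B$. We call $\pi_B$ the invariant measure of the chain obtained by gluing $B$ into one vertex, normalized by $\pi_B=1$ on $B$. With $z_e\triangleq\pi_B(e^-)W_e$, invariance reads
\begin{equation}\label{eq:inv}
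\sum_ez_e\nabla_ef=0\qquad\text{for all }f\in\cf_B .
\end{equation}
Define the reversed environment by $\check W_{\check e}=z_e/\pi_B(e^+)$. It has the same measure $\pi_B$, and its flow is $\check z_{\check e}=z_e$.

\begin{lem}\label{lem:reversal}
The families $\check W$ and $W$ have the same law.
\end{lem}

\begin{proof}
We use \cite[Lemma 1]{Sa1}, see also \cite[Section 3]{ST}. On a finite strongly connected graph whose weights have zero divergence, the time reversal of a Dirichlet environment is a Dirichlet environment with the reversed weights. This applies to the jump probabilities of the glued chain, since $c$ is symmetric. The total jump rates are independent of the jump probabilities and are preserved by reversal. Parallel edges can be merged first, because their proportions are independent of their sums and are carried over to the reversed edges. Edges inside $B$ are simply exchanged with their reversals.
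\end{proof}

The next lemma writes the potential $\varphi=\log\pi_B$ as a sum of two linear statistics, an idea which goes back to \cite{Sa2}.

\begin{lem}\label{lem:potential}
We have $\E\varphi(x)=0$ for all $x$. Moreover $\Xi\triangleq\max_{x\ne y}|\varphi(x)-\varphi(y)|/R(x,y)^{1/3}$ satisfies $\E e^{\lambda\Xi}\le C_\lambda$ for every $\lambda>0$ and $\delta\le\delta_0(\lambda)$, uniformly in $B$.
\end{lem}

\begin{proof}
Since $\nabla_e\varphi=\log W_e-\log\check W_{\check e}$, we have for $g\in\cf_B$
\[
\la\varphi,g\ra=\frac12\sum_ec_e\nabla_eg\,\log W_e+\frac12\sum_ec_e\nabla_eg\,\log\check W_e .
\]
The two sums have the same law. They are centred, because the means of the terms $e$ and $\check e$ cancel. If $\|g\|\le1$ then $|\nabla_eg|\le\sqrt\delta$. Hence \eqref{eq:mgf} and the Cauchy--Schwarz inequality give $\E e^{\lambda\la\varphi,g\ra}\le e^{C\lambda^2}$ for $|\lambda|\le\delta^{-1/2}/2$.

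For $j\ge0$ let $T_j$ be a $2^{-j}$-dense set with at most $K2^{j\nu}$ points. Let $Z_j$ be the maximum of $|\varphi(s)-\varphi(t)|$ over $s,t\in T_j\cup T_{j+1}$ with $R(s,t)\le4K2^{-j}$. Taking $g$ proportional to $k_s-k_t$, we get $\E\exp(\lambda2^{j/2}Z_j)\le C_\lambda4^{j\nu}$. Chaining gives $\Xi\le C\sum_j2^{-j/6}(2^{j/2}Z_j)$. We conclude by H\"older's inequality with weights proportional to $2^{-j/6}$.
\end{proof}

\section{Derivative formulas and a priori estimates}\label{sec:apriori}

In this section the set $B$ is fixed, and we write $\cf$ and $\pi$ for $\cf_B$ and $\pi_B$. We introduce the inverse $M$ of $-\pi L$ and compute its mean and its derivative. We then show that when $B$ is dense, $M$ is close to the identity and transfers little energy to small scales.

\subsection{The operator \texorpdfstring{$M$}{M} and its derivative}

Let $\Lambda$ and $\Theta$ be the diagonal operators on $\ch$ with entries $\Lambda_e=z_e/c_e$ and $\Theta_e=\sqrt2\,\Lambda_e\tau_e'(\xi_e)$. For $u,f\in\cf$ set
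\begin{equation}\label{eq:Q}
\cq(u,f)\triangleq-\sum_ez_eu(e^-)\nabla_ef=\la du,\Lambda df\ra+\ca(u,f),\qquad\ca(u,f)\triangleq-\sum_ez_eu_e^\circ\nabla_ef .
\end{equation}
Relation \eqref{eq:inv} applied to $uf$ shows that $\ca$ is antisymmetric. We define operators $A$ and $M$ on $\cf$ by
\[
\la u,Af\ra=\ca(u,f),\qquad\cq(u,Mg)=\la u,g\ra .
\]
Since $\cq(f,f)=\la df,\Lambda df\ra$, the operator $M$ exists and $\|M\|\le\|\Lambda^{-1}\|$. Since $\cq(u,f)=-\sum_x\pi u\,Lf$, we have
\begin{equation}\label{eq:green}
G_B(x,y)=\pi(y)\la k_x,Mk_y\ra .
\end{equation}
Lemmas \ref{lem:gamma} and \ref{lem:potential} yield
\begin{equation}\label{eq:apriori}
\|\pi^{\pm1}\|_\infty+\|\Lambda^{\pm1}\|+\|\Theta\|+\|M\|+\Xi\prec1,\qquad\|\Lambda-\pi\|+\|\Theta-\sqrt2\,\pi\|\prec\sqrt\delta .
\end{equation}

Time reversal changes $A$ into $-A$ and $M$ into $M^*$. Hence $\E M=\E M^*$. Adding $\cq(Mg',Mg)$ and $\cq(Mg,Mg')$, we obtain the identity which fixes the mean of $M$:
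\begin{equation}\label{eq:mean}
\E\la g',Mg\ra=\E\la dMg',\Lambda\,dMg\ra .
\end{equation}

Two more operators are needed. For $w\in\ch$ let $\ct_w:\cf\to\ch$ be the map $u\mapsto uw$. For $g\in\cf$ let $\ck_g$ be the symmetric operator on $\cf$ with $\la u,\ck_gv\ra=\la uv,g\ra$. Assume that $B$ is $\ep$-dense and let $Z$ be any operator on $\cf$. Then \eqref{eq:leibniz} and \eqref{eq:kernel} give
\begin{equation}\label{eq:HS}
\|\ct_wZ^*\|_{\HS}\le\|w\|\max_x\|Zk_x\|,\qquad\|\ct_w\|_{\HS}\le\sqrt\ep\,\|w\|,\qquad\|\ck_g\|_{\HS}\le2\sqrt\ep\,\|g\|.
\end{equation}
Notice also that
\begin{equation}\label{eq:Klow}
g=\sum_s\lambda_sk_s\quad\Longrightarrow\quad\ck_g=\sum_s\lambda_s\,k_s\otimes k_s .
\end{equation}

\begin{lem}\label{lem:deriv}
For $w\in\ch$ let $v_w\in\cf$ be the derivative $D_w\varphi$ in the direction $w$. For deterministic $g,g',u,f\in\cf$ we have
\begin{align}
D\la\varphi,g\ra&=\Theta\,dMg,\label{eq:Dphi}\\
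D\la g',Mg\ra&=\Theta\,(\ct_{dMg}-dM\ck_g)M^*g',\label{eq:DM}\\
D_w\ca(u,f)&=\ca(uv_w,f)+\la u^+df,\Lambda\,dv_w\ra-\la u^\circ df,\Theta w\ra .\label{eq:DA}
\end{align}
In particular, the map $w\mapsto v_w$ has norm at most $\|M\|\|\Theta\|$.
\end{lem}

\begin{proof}
Write $v=v_w$. We have $D_wz_e=z_e(v(e^-)+\tau_e'(\xi_e)w_e/\sqrt{c_e})$. Differentiating \eqref{eq:inv} gives $\cq(v,f)=\la\Theta w,df\ra$. The choice $f=Mg$ yields \eqref{eq:Dphi}.

In the same way $D_w\cq(u,f)=\cq(uv,f)-\la\Theta w,u\,df\ra$. Differentiating the definition of $M$, we get
\[
\cq(u,D_wMg)=\la\Theta w,u\,dMg\ra-\la uv,g\ra=\la\Theta w,\,u\,dMg-dM\ck_gu\ra,
\]
where the last step uses \eqref{eq:Dphi}. For $u=M^*g'$ the left hand side is $\la g',D_wMg\ra$, which proves \eqref{eq:DM}. Finally \eqref{eq:DA} follows from the identity $u_e^\circ v(e^-)=(uv)_e^\circ-\frac12u(e^+)\nabla_ev$.
\end{proof}

\subsection{Estimating the antisymmetric part}

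For the rest of the section, $B$ is $\ep$-dense for a scale $\ep$. For $T\supset B$ we denote by $\Pi_T$ the orthogonal projection of $\cf$ onto $\cf_T$. We have no a priori moment bound on $A$. We get around this by applying \eqref{eq:poincare} to a normalized vector, which is still odd under time reversal.

\begin{lem}\label{lem:A}
Let $T\supset B$ be $r$-dense for a scale $r$. For every deterministic unit vector $f\in\cf$ we have $\|\Pi_TAf\|\wedge1\prec\sqrt r$.
\end{lem}

\begin{proof}
Set $Y=\Pi_TAf$. If $u\in\cf_T$ then $uv_w\in\cf_T$, so that $\ca(uv_w,f)=\la u,\ck_Yv_w\ra$. We sum the square of \eqref{eq:DA} over orthonormal bases of $\ch$ and $\cf_T$. Using \eqref{eq:HS} for the first term and \eqref{eq:kernel} for the other two, we find
\[
\|DY\|_{\HS}\le\Xi'\big(\sqrt\ep\,\|Y\|+\sqrt r\big),\qquad\text{with }\Xi'\prec1 .
\]
Let $U=Y(\|Y\|^2+r/\ep)^{-1/2}$. Then
\[
\|DU\|_{\HS}\le\|DY\|_{\HS}\,(\|Y\|^2+r/\ep)^{-1/2}\le\Xi'\sqrt{2\ep}.
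\]
Time reversal changes the sign of $U$, so $\E U=0$. Hence \eqref{eq:poincare} gives $\|U\|\prec\sqrt\ep$. On the overwhelming event $\|U\|\le1/2$ we have $\|Y\|\le2\|U\|\sqrt{r/\ep}$, and the claim follows.
\end{proof}

\begin{cor}\label{cor:A}
\textnormal{(i)} We have $\|\varphi\|_\infty\prec\ep^{1/3}$, and $\|Mg-g\|\prec\ep^{1/3}$ for deterministic unit $g\in\cf$.

\noindent\textnormal{(ii)} For each $x$, the event $G_B(x,x)\ge R(x,B)/2$ is overwhelming.

\noindent\textnormal{(iii)} Let $S\supset B$ be an $\eta$-net for a scale $\eta$. For deterministic unit $\psi\in\cf_S$ we have $\|A\psi\|\wedge1\prec\eta^{1/(2\nu+2)}$.
\end{cor}

\begin{proof}
The bound on $\varphi$ comes from Lemma~\ref{lem:potential}. Next, $Mg-g=M(g-M^{-1}g)$, and $\|M^{-1}g-g\|\le\|\Lambda-1\|+\|Ag\|$ by \eqref{eq:Q}. Thus (i) follows from Lemma~\ref{lem:A} with $T=B$. Item (ii) follows from (i) and \eqref{eq:green}, with $g=k_x/\|k_x\|$.

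For (iii), let $T$ be the union of $B$ and an $\ell$-net, where $\ell=\eta^{1/(\nu+1)}$. The complement of $\cf_T$ in $\cf$ has an orthonormal basis $(u_j)$ with at most $C\ell^{-\nu}$ elements. By antisymmetry $\la u_j,A\psi\ra=-\la\psi,\Pi_SAu_j\ra$. Hence
\[
\|A\psi\|^2\le\|\Pi_TA\psi\|^2+\sum_j\|\Pi_SAu_j\|^2 .
\]
Lemma~\ref{lem:A} now gives $\|A\psi\|^2\wedge1\prec\ell+\ell^{-\nu}\eta=2\ell$.
\end{proof}

\subsection{The small scale estimate}

Let $S\supset B$ be an $\eta$-net for a scale $\eta$. Set $P=\mathrm{Id}-\Pi_S$ and $\cf^S=P\cf$. The next result will reduce the problem to the space $\cf^S$, which is determined by the metric on $S$. It is important that its exponent does not depend on $\ep$.

\begin{prop}\label{prop:high}
For every deterministic unit vector $g\in\cf^S$ we have $\|\Pi_SMg\|\prec\eta^\kappa$.
\end{prop}

\begin{proof}
We estimate the mean and the fluctuation separately.

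\step{Step 1: The mean}
Let $\psi\in\cf_S$ be a deterministic unit vector, so that $\|\psi\|_\infty\le\sqrt{2\eta}$. Let $T$ be an $\ell$-net, where $\ell$ is a small power of $\eta$. Let $(h_t)$ be the harmonic measures of $T$, and set $\chi=\sum_{t\in T}\pi(t)^{-1}h_t$. By \eqref{eq:apriori}, Lemma~\ref{lem:net}(i) and \eqref{eq:cap},
\[
\|\Lambda\chi-1\|\prec\ell^\kappa,\qquad\|\chi\|\prec\ell^{-C},\qquad\|h_t\psi\|\le C\ell^{-C}.
\]
Since $\chi\psi\in\cf_S$, we have $\cq(\chi\psi,Mg)=\la\chi\psi,g\ra=0$. With \eqref{eq:leibniz}, \eqref{eq:Q} and the antisymmetry of $A$, this reads
\[
\la\psi,Mg\ra=\la(1-\Lambda\chi)d\psi,dMg\ra-\la\psi^+d\chi,\Lambda\,dMg\ra+\sum_{t\in T}\pi(t)^{-1}\la Mg,A(h_t\psi)\ra .
\]
Each $h_t\psi$ is a deterministic element of $\cf_S$, so Corollary~\ref{cor:A}(iii) applies to it. As the left hand side is $\prec1$, we obtain
\[
\la\psi,Mg\ra\prec\ell^\kappa+\ell^{-C}\eta^{1/(2\nu+2)} .
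\]
This is $\prec\eta^\kappa$ for a suitable choice of $\ell$. The bound is uniform in $\psi$, hence $\|\E\,\Pi_SMg\|\prec\eta^\kappa$.

\step{Step 2: The fluctuation}
Assume that $\|\Pi_SMg\|\prec b$ for all deterministic unit $g\in\cf^S$. This is true for $b=1$. By \eqref{eq:DM}, \eqref{eq:HS} and the symmetry of $\ck_g$,
\[
\|D(\Pi_SMg)\|_{\HS}\le\|\Theta\|\|M\|\Big(\max_x\|\Pi_SMk_x\|+\|\Pi_SM\ck_g\|_{\HS}\Big).
\]
For $s\in S$ the vector $k_s$ lies in $\cf^S$ and has norm at most $\sqrt\ep$. Any $k_x$ is within $\sqrt{2\eta}$ of such a vector. So the maximum is $\prec\sqrt\ep\,b+\sqrt\eta$.

By \eqref{eq:Klow} and \eqref{eq:HS} we can write $\ck_g=\sum_j\lambda_ju_j\otimes u_j$, with deterministic orthonormal vectors $u_j\in\cf^S$ and $\sum_j\lambda_j^2\le4\ep$. Hence
\begin{equation}\label{eq:diag}
\|\Pi_SM\ck_g\|_{\HS}=\Big(\sum_j\lambda_j^2\|\Pi_SMu_j\|^2\Big)^{1/2}\prec\sqrt\ep\,b .
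\end{equation}

\step{Step 3: Conclusion}
Steps 1 and 2 and inequality \eqref{eq:poincare} show that $b$ can be replaced by $\sqrt\ep\,b+\eta^\kappa$, with a fixed $\kappa$. Since $\ep\le\delta^a$, a number of iterations which depends only on $a$ gives the result.
\end{proof}

\section{Coupling of two environments}\label{sec:coupling}

In this section we map the noise of a network to a space which depends only on a net $S$. We then express the identities of Section~\ref{sec:apriori} in this space.

\subsection{Construction of the coupling}

We identify a function on $S$ with its harmonic extension. Its energy is then that of the \emph{trace network} $c^S$ on $S$, whose resistance metric is the restriction of $R$. Set $\ch^S=\ell^2(S\times S)$ and $d^Sf(s,t)=\sqrt{c^S_{st}/2}\,(f(t)-f(s))$. Functions on $S$ act on $\ch^S$ through the first coordinate. A direct computation gives, on any network,
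\[
2\la df_1,u\,df_2\ra=\la uf_1,f_2\ra+\la uf_2,f_1\ra-\la u,f_1f_2\ra .
\]
If $u,f_1,f_2$ are harmonic off $S$, each term on the right has one harmonic argument. It can therefore be computed in the trace network. So, for $f_1,f_2$ harmonic off $S$ and any $u$,
\begin{equation}\label{eq:trace}
\la df_1,(H_Su)\,df_2\ra=\la d^Sf_1,u\,d^Sf_2\ra .
\end{equation}

\begin{lem}\label{lem:iota}
There is a linear isometry $\iota:\ch\to\ch^S\oplus\ch$ such that, for $f$ harmonic off $S$ and $u:V\to\mathbb R$,
\begin{equation}\label{eq:iota}
\|\iota(u\,df)-u\,d^Sf\|^2\le\|f\|^2\max_x\sum_sh_s(x)|u(x)-u(s)|^2 .
\end{equation}
The same holds for Hilbert-valued $u$, when $\iota$ is applied coordinatewise.
\end{lem}

\begin{proof}
Let $(f_s)_{s\in S}$ be functions harmonic off $S$. Jensen's inequality and \eqref{eq:trace} give
\[
\Big\|\sum_sh_s\,df_s\Big\|^2\le\sum_s\la df_s,h_s\,df_s\ra=\Big\|\sum_s\mathbf 1_s\,d^Sf_s\Big\|^2 .
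\]
So there is a contraction $J:\ch^S\to\ch$ with $J(u\,d^Sf)=(H_Su)\,df$. Set
\[
\iota w=\big(J^*w,(\mathrm{Id}-JJ^*)^{1/2}w\big).
\]
By \eqref{eq:trace}, the left hand side of \eqref{eq:iota} equals $\la df,(u^2-2uH_Su+H_S(u^2))\,df\ra$. The function in parentheses is $\sum_sh_s|u-u(s)|^2$. For Hilbert-valued $u$, we sum this identity over the coordinates.
\end{proof}

\begin{defn}\label{def:coupling}
Let $\cn,\cn'$ be two networks, with subsets which are identified with the same set $S$. Let $\Gamma$ be a standard Gaussian vector in $\ch^S\oplus\ch\oplus\ch'$. We couple the environments by setting $\xi=\iota^*\Gamma$ and $\xi'=\iota'^*\Gamma$. The derivative in $\Gamma$ is denoted by $\mathbf D$. Thus $\mathbf D=\iota D$ on functions of $\xi$.
\end{defn}

Notice that this coupling does not depend on a set $B$. It can therefore be used for many sets $B$ at once.

\subsection{The equations on the net}

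We return to one network, with $B\subset S$ as in Proposition~\ref{prop:high}. The space $\cf^S$ is the space of functions on $S$ which vanish on $B$. For $s\in S$ and $g\in\cf^S$, the objects $k_s$ and $\ck_g$ coincide with those of the trace network, by \eqref{eq:Klow}. We write $\ct^S_w$ for the map $u\mapsto uw$ from $\cf^S$ to $\ch^S$. Finally we set $N=PMP$, viewed as an operator on $\cf^S$.

\begin{prop}\label{prop:system}
For $s\in S$ and deterministic unit vectors $g,g'\in\cf^S$ we have
\begin{align}
\big\|\mathbf D\varphi(s)-\sqrt2\,\pi\,d^SNk_s\big\|&\prec\eta^\kappa,\label{eq:sys1}\\
\big\|(\mathbf DNg)^*-\sqrt2\,\pi\,(\ct^S_{d^SNg}-d^SN\ck_g)N^*\big\|_{\HS}&\prec\eta^\kappa,\label{eq:sys2}\\
\big|\E\la g',Ng\ra-\E\la d^SNg',\pi\,d^SNg\ra\big|&\prec\eta^\kappa .\label{eq:sys3}
\end{align}
Moreover
\begin{equation}\label{eq:sys4}
\E\varphi(s)=0,\qquad\|N\|+\|\pi^{\pm1}\|_\infty\prec1,\qquad\|\pi-1\|_\infty+\|Ng-g\|\prec\ep^{1/3}.
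\end{equation}
\end{prop}

\begin{proof}
The relations \eqref{eq:sys4} come from Lemma~\ref{lem:potential}, \eqref{eq:apriori} and Corollary~\ref{cor:A}(i). For the others we use three replacements, each of which costs $\eta^\kappa$:
\begin{itemize}
\item[(a)] $\Theta$ by $\sqrt2\,\pi$ and $\Lambda$ by $\pi$, thanks to \eqref{eq:apriori};
\item[(b)] $Mg$ by $Ng$, thanks to Proposition~\ref{prop:high};
\item[(c)] $\iota(u\,df)$ by $u\,d^Sf$, when $f\in\cf^S$ and $u$ has a $1/3$-H\"older constant $\prec1$. This follows from \eqref{eq:iota} and Lemma~\ref{lem:net}(i), with an error proportional to $\|f\|$.
\end{itemize}
Applied to \eqref{eq:Dphi} with $u=\pi$, they give \eqref{eq:sys1}. Applied to \eqref{eq:mean} with $u=1$ and $u=\pi$, they give \eqref{eq:sys3}.

It remains to prove \eqref{eq:sys2}. By \eqref{eq:DM} and \eqref{eq:Klow},
\[
(\mathbf DNg)^*=\iota\Theta\ct_{dMg}M^*P-\iota\Theta\,dM\ck_gN^* .
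\]
We view the first term as a tensor. After (a) and (b) it becomes $\sqrt2\,\iota(u\,dNg)$, where $u(x)=\pi(x)PMk_x$ takes its values in $\cf^S$. This function has a $1/3$-H\"older constant $\prec1$, by \eqref{eq:kernel} and \eqref{eq:apriori}. It equals $\pi(s)Nk_s$ on $S$. So (c) turns the first term into $\sqrt2\,\pi\,\ct^S_{d^SNg}N^*$.

In the second term, \eqref{eq:diag} with $b=\eta^\kappa$ allows us to replace $M\ck_g$ by $N\ck_g$. We then apply (a) and (c) to each column, and use $\|N\ck_gN^*\|_{\HS}\prec1$.
\end{proof}

\section{Convergence estimates}\label{sec:conv}

We now prove Theorem~\ref{thm:coupling}. We first compare the Green functions killed on a dense set, and then deduce the global estimate.

\subsection{Setting and global strategy}

Let $\cn,\cn'$ and $\cc$ be as in the theorem. We use two scales
\[
\eta=\delta^{\kappa_0},\qquad\ep=\eta^{\kappa_1},
\]
where the small exponents $\kappa_0$ and $\kappa_1$ will be chosen in this order. Let $S_0\ni o$ be a maximal $\ep$-separated subset of $V$. Let $S\supset S_0$ be a maximal $\eta$-separated subset. Choosing one partner in $\cc$ for each point, with $o'$ as the partner of $o$, we identify $S_0$ and $S$ with an $\ep$-net and an $\eta$-net of $V'$. The environments are coupled through $S$ as in Definition~\ref{def:coupling}. Our main estimate is the following.

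\begin{prop}\label{prop:wired}
There exist $\kappa_0,\kappa_2>0$, depending only on $\nu$, such that the following holds for any fixed $\kappa_1\in(0,1)$. If $B\subset S$ is $15\ep$-dense in both networks, then
\[
\max_{s,t\in S}|G_B(s,t)-G_B'(s,t)|\prec\eta^{\kappa_2}.
\]
\end{prop}

\subsection{Comparing the glued networks}

\begin{proof}[Proof of Proposition~\ref{prop:wired}]
In this proof $\pi,\varphi,N$ and $\pi',\varphi',N'$ refer to the set $B$.

\step{Step 1: Reduction to a single trace network}
Remove the row and the column of the root from the Laplacian of $c^S$. The resulting matrix is the inverse of $(\frac12(R(o,s)+R(o,t)-R(s,t)))_{s,t}$, and its entries are $O(\eta^{-\nu-1})$ by \eqref{eq:cap}. The resolvent identity thus gives $|c^S_{st}-c'^S_{st}|\le C\delta\eta^{-C}$.

On $\cf^S$, both energy norms are within a factor $C\eta^{-C}$ of the supremum norm. Hence the scalar products, the adjoints, and the objects $d^S,k_s,\ck_g$ of the two trace networks differ by at most $C\sqrt\delta\,\eta^{-C}$. We fix $\kappa_0$ so that this error is $O(\eta)$, even after multiplication by $|S|$. Then $(\pi,N)$ and $(\pi',N')$ both satisfy \eqref{eq:sys1}--\eqref{eq:sys4} for the \emph{same} trace network $c^S$ and the same Gaussian vector. We call $\kappa_2$ the exponent in these equations. It depends only on $\nu$.

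Set $Z=N-N'$. Assume that for some $b>0$ and all deterministic unit $g\in\cf^S$,
\begin{equation}\label{eq:induction}
\max_{s\in S}|\pi(s)-\pi'(s)|+\|Zg\|\prec b .
\end{equation}
This is true for $b=1$. We shall improve $b$ to $b_1\triangleq\ep^{1/3}b+\eta^{\kappa_2}$.

\step{Step 2: The potentials}
Since $\|k_s\|\le C\sqrt\ep$, we have $\max_s\|Zk_s\|\prec\sqrt\ep\,b$. By \eqref{eq:sys1} it follows that $\|\mathbf D(\varphi(s)-\varphi'(s))\|\prec b_1$. Both potentials are centred, so \eqref{eq:poincare} gives
\begin{equation}\label{eq:pot}
\max_{s\in S}|\pi(s)-\pi'(s)|\prec b_1 .
\end{equation}

\step{Step 3: The fluctuation of $Z$}
We subtract the two equations \eqref{eq:sys2} and change one factor at a time. Up to factors whose operator norm is $\prec1$, the resulting terms are
\[
(\pi-\pi')\ct^S_{d^SNg},\quad\ct^S_{d^SZg},\quad\ct^S_{d^SN'g}Z^*,\quad(\pi-\pi')\,d^SN\ck_g,\quad Z\ck_g,\quad\ck_gZ^* .
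\]
The first four have Hilbert--Schmidt norm $\prec\sqrt\ep\,b$, by \eqref{eq:HS} for the trace network and the bound on $\max_s\|Zk_s\|$. The last two are adjoint to each other, and they obey the same bound by the argument of \eqref{eq:diag}. Hence \eqref{eq:poincare} gives $\|Zg-\E Zg\|\prec b_1$.

\step{Step 4: The mean of $Z$}
Subtracting the two equations \eqref{eq:sys3}, we find that up to an error $\prec\eta^{\kappa_2}$,
\[
\E\la g',Zg\ra=\E\la d^SZg',\pi\,d^SNg\ra+\E\la\pi\,d^SN'g',d^SZg\ra+\E\la d^SN'g',(\pi-\pi')\,d^SN'g\ra .
\]
The last term is $\prec b_1$ by \eqref{eq:pot}. By \eqref{eq:sys4}, we may replace $\pi\,d^SNg$ by $d^Sg$ and $\pi\,d^SN'g'$ by $d^Sg'$, at a cost $\ep^{1/3}b$. The right hand side then becomes $\E\la Zg',g\ra+\E\la g',Zg\ra$. Cancelling the left hand side, we are left with $\E\la Zg',g\ra\prec b_1$, uniformly in $g,g'$. Thus $\|\E Zg\|\prec b_1$.

\step{Step 5: Conclusion}
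We have proved \eqref{eq:induction} with $b_1$ in place of $b$. After a bounded number of iterations it holds with $b=\eta^{\kappa_2}$. The proposition follows from \eqref{eq:green}, which reads $G_B(s,t)=\pi(t)(Nk_t)(s)$ on $S$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:coupling}}

Let $L_0$ be the generator of the chain watched on $S_0$, that is the Schur complement of $L$. For $\emptyset\ne B\subset S_0$, the restriction of $G_B$ to $S_0\setminus B$ is the inverse of the corresponding block of $-L_0$. From now on $\pi$ and $G$ refer to $B=\{o\}$.

By Lemma~\ref{lem:net}(ii), the sets $S_0\setminus\{s\}$ and $S_0\setminus\{s,t\}$ are $15\ep$-dense in both networks. By Corollary~\ref{cor:A}(ii) and \eqref{eq:cap}, the following bound holds on an overwhelming event, for all $s,t\in S_0$ and for both networks:
\[
|L_0(s,t)|\le|L_0(s,s)|=G_{S_0\setminus\{s\}}(s,s)^{-1}\le C\ep^{-\nu-1}.
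\]
We apply Proposition~\ref{prop:wired} to all the sets $S_0\setminus\{s,t\}$, and invert the $2\times2$ matrices with the resolvent identity. This shows that, on an overwhelming event,
\[
\max_{s,t\in S_0}|L_0(s,t)-L_0'(s,t)|\le\ep^{-C}\eta^{\kappa_2}.
\]

On $S_0\setminus\{o\}$ we have $G-G'=G(L_0-L_0')G'$. Since $\pi$ is invariant for $L_0$, we also have $\pi(t)=\sum_sL_0(o,s)G(s,t)$ for $t\ne o$. Moreover $\max G+\max G'\prec1$ by \eqref{eq:green} and \eqref{eq:apriori}. Hence $|G-G'|+|\pi-\pi'|\le\ep^{-C}\eta^{\kappa_2}$ on $S_0$, on an overwhelming event. The exponents $C$ and $\kappa_2$ do not depend on $\kappa_1$. We may thus choose $\kappa_1$ so that this bound is at most $\ep$.

Finally, \eqref{eq:kernel}, \eqref{eq:green} and \eqref{eq:apriori} show that $\pi,G,\pi',G'$ have $1/3$-H\"older constants $\prec1$. The estimate therefore extends from $S_0$ to $\cc$ with an error at most $\ep^{1/4}$, on an overwhelming event. As $\ep=\delta^{\kappa_0\kappa_1}$, the theorem is proved.\qed

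\section{Brox's diffusion on a resistance space}\label{sec:brox}

In this section we prove the four items of Theorem~\ref{thm:limit}, and we discuss two examples.

\subsection{Existence of approximating sequences}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(i)]
Let $\mathcal E$ be the form, and let $\nu\ge1$ exceed the box dimension. We use the following standard facts \cite{Ki,Cr}. With any finite measure of full support, $\mathcal E$ defines a Hunt process, which has continuous paths because $\mathcal E$ is local. Its hitting probabilities are the minimizers of $\mathcal E$. The trace of $\mathcal E$ on a finite set $S$ is a network $c^S$ whose resistance metric is the restriction of $R$.

Let $S\ni o$ be a maximal $\eta$-separated set, with $\eta$ small. Set $\ell=\eta^{1/(2\nu+2)}$ and $r=\sqrt\ell$. We modify $c^S$ so that (H2) holds.

\step{Step 1: Decay of harmonic measures}
Let $x\in F$, let $s\in S$ be within $\eta$ of $x$, and let $O=\{y:R(x,y)\ge\ell\}$. Cover $O$ by $C\ell^{-\nu}$ balls of radius $\ell/8$ centred in $O$. Let $f_i$ be the minimizer equal to $1$ at $s$ and to $0$ at the $i$-th centre. Then $\mathcal E(f_i)\le2/\ell$, so $f_i\le1/2$ on the $i$-th ball. The function $\min_i(2f_i-1)^+$ shows that the conductance between $s$ and $O$ is at most $C\ell^{-\nu-1}$.

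The probability of hitting $O$ before $s$, starting from $x$, is therefore at most $C(\eta\ell^{-\nu-1})^{1/2}\le1/2$. By the strong Markov property and the continuity of paths,
\[
h_t(x)\le2^{1-R(x,t)/\ell}\qquad\text{for all }t\in S .
\]

\step{Step 2: Removing long edges}
Let $s,t\in S$ with $R(s,t)>r$, and set $\theta=2^{2-r/(2\ell)}$. By Step 1 the functions $(h_s-\theta)^+$ and $(h_t-\theta)^+$ have disjoint supports. Harmonicity of $h_s$ and locality give
\[
(1-\theta)\,c^S_{st}=-\mathcal E\big(h_s,(h_t-\theta)^+\big)=-\mathcal E\big(h_s\wedge\theta,(h_t-\theta)^+\big).
\]
Furthermore $\mathcal E(h_s\wedge\theta)\le\mathcal E(h_s,h_s\wedge\theta)=\theta\,\mathcal E(h_s)$. So \eqref{eq:cap} yields $c^S_{st}\le C\sqrt\theta\,\eta^{-\nu-1}$, which is smaller than any power of $\eta$. Deleting all these edges changes the energy of every function by a factor $1-O(\eta)$. In particular the network stays connected, so that $|S|\ge1/(Cr)$.

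\step{Step 3: Removing weak edges}
We use \cite[Theorem 1]{SS}. Consider a network with $n$ vertices, $n$ large, and let $n^{-1/2}<\alpha\le1$. Draw $q=Cn\alpha^{-2}\log n$ edges independently, with probabilities proportional to $c_eR(e^-,e^+)$. At each draw, give the chosen edge an additional conductance $(n-1)/(qR(e^-,e^+))$. With positive probability, the new energy is within a factor $1\pm\alpha$ of the old one.

We take $\alpha=r^{1/4}$. All remaining edges have $R(e^-,e^+)\le2r$, so the new conductances are at least $r^{-1/2}/(C\log(1/\eta))$. The new resistance metric is within a factor $1\pm Cr^{1/4}$ of $R$. For small $\eta$ we thus obtain a network in $\mathfrak N(r^{1/5})$, with $K$ independent of $\eta$, and an $r^{1/5}$-correspondence with $F$.
\end{proof}

\subsection{The limiting environment}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(ii)]
Pull $(\pi_n,G_n)$ back to $F$ by a map $F\to V_n$ which follows $\cc_n$. These random elements lie in a common separable Banach space of bounded functions. The composition of $\cc_n$ and $\cc_j$ is a $(\delta_n+\delta_j)$-correspondence. By Theorem~\ref{thm:coupling} the laws form a Cauchy sequence for the Prokhorov distance, and the $n$-th law is within $C\delta_n^\kappa$ of the limit.

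By Lemmas \ref{lem:gamma} and \ref{lem:potential}, the $1/3$-H\"older constants of $\log\pi_n$ and $G_n$ have bounded moments. Hence the limit is continuous and $\pi>0$. The coupling is given by Strassen's theorem, and the H\"older bounds extend the estimate to all pairs in $\cc_n$. Interlacing two approximating sequences shows that the limit does not depend on the sequence.
\end{proof}

To build a process we need to know that the limit separates points. On a network or on $F$, set $\tilde G(x,y)=G(x,y)/\pi(y)$ and
\[
\rho(x,y)\triangleq\tilde G(x,x)+\tilde G(y,y)-\tilde G(x,y)-\tilde G(y,x).
\]

\begin{lem}\label{lem:sep}
Almost surely, $\rho(x,y)>0$ for all distinct $x,y\in F$.
\end{lem}

\begin{proof}
Consider a network in $\mathfrak N(\delta)$. The function $f=M(k_x-k_y)$ satisfies $-\pi Lf=\mathbf 1_x-\mathbf 1_y$. This holds off the root by definition, and at the root by invariance. Hence
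\begin{equation}\label{eq:rho}
\rho(x,y)=f(x)-f(y)=G_{\{y\}}(x,x)/\pi(x).
\end{equation}
Suppose that $R(x,y)\ge\delta$. Let $B$ consist of $y$ and of the points of a $\delta$-net at distance at least $\delta$ from $x$. By Lemma~\ref{lem:net}(ii), Corollary~\ref{cor:A}(ii) and \eqref{eq:cap}, we have $G_{\{y\}}(x,x)\ge G_B(x,x)\ge\delta^{\nu+1}/C$ on an overwhelming event.

Take a union bound over $x,y$ in a $\delta^{4\nu+8}$-dense set, and recall that $\rho$ has a $1/2$-H\"older constant $\prec1$. We obtain that, on an overwhelming event, $\rho(x,y)\ge\delta^{\nu+2}$ whenever $R(x,y)\ge2\delta$. For fixed $\delta$ this applies to $\cn_n$ for all large $n$. We let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Convergence of the walks}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(iii)]
We realize (ii) on one probability space and pass to almost surely convergent subsequences. It is then enough to treat deterministic environments for which $(\pi_n,G_n)\to(\pi,G)$ uniformly along $\cc_n$, and for which $\rho>0$ off the diagonal.

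\step{Step 1: The generator}
For $f\in C(F)$ set $\bar f=\int f\pi\,d\mu/\int\pi\,d\mu$ and
\[
\mathcal Uf=\int G(\cdot,y)(f(y)-\bar f)\,\mu(dy),\qquad\cl\triangleq\{(\mathcal Uf+a,\ \bar f-f):f\in C(F),\ a\in\mathbb R\}.
\]
Define $\bar f_n$ and $\mathcal U_nf$ in the same way on $V_n$, using $f\circ p_n$. Then $\mu_n^{-1}L_n\mathcal U_nf=\bar f_n-f\circ p_n$. This holds off the root by definition of $G_n$, and at the root by invariance of $\pi_n$. Moreover $\bar f_n\to\bar f$, and $\mathcal U_nf-(\mathcal Uf)\circ p_n\to0$ uniformly. So $\cl$ is contained in the limit of the generators, and it is dissipative.

Let $\lambda>0$. If $f+\lambda\,\mathcal Uf=0$, dissipativity gives $\mathcal Uf+\bar f/\lambda=0$. Evaluating at the root gives $\bar f=0$, and then $f=0$. Since $\mathcal U$ is compact, $\mathrm{Id}+\lambda\,\mathcal U$ is onto. Taking $a=\bar f/\lambda$, we see that $\lambda-\cl$ is onto $C(F)$.

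\step{Step 2: Density of the domain}
Since $\mu$ has full support and $G(\cdot,o)=0$, the closure of the domain contains the constants and all the functions $\tilde G(\cdot,y)$. Let $\mathcal P$ be the closed convex cone generated by these functions and the constant $1$. As in the theory of Ray resolvents, we show that $\mathcal P$ is stable under minima.

It is enough to consider $w=\min(u,v+b)$, where $b\ge0$, $u=\sum_ia_i\tilde G(\cdot,y_i)$ is a finite sum with $a_i\ge0$, and $v$ has the same form. The discrete analogue $w_n$ vanishes at the root, and $\lambda_n=-\pi_nL_nw_n$ is nonnegative elsewhere. Thus $w_n=\sum_{y\ne o}\tilde G_n(\cdot,y)\lambda_n(y)$. The total mass is
\[
\sum_{y\ne o}\lambda_n(y)=L_nw_n(o)\le L_nu_n(o)\le\sum_ia_i .
\]
Along a subsequence we get $w=\int\tilde G(\cdot,y)\lambda(dy)\in\mathcal P$.

Hence $\mathcal P-\mathcal P$ is a vector lattice containing the constants. It separates points since $\rho>0$. By the lattice version of the Stone--Weierstrass theorem, it is dense in $C(F)$.

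\step{Step 3: Conclusion}
A densely defined dissipative linear relation is single valued, so $\cl$ generates a strongly continuous contraction semigroup \cite[Lemma 1.4.2 and Theorem 1.2.6]{EK}. By \cite[Theorem 1.6.1]{EK} the discrete semigroups converge to it. It is therefore a conservative Feller semigroup, and the processes converge in Skorokhod space \cite[Theorem 4.2.11]{EK}. The jumps of $p_n(X^n)$ are at most $2\delta_n$, so the limit has continuous paths. The range of $\cl$ has zero mean under $\pi\mu$, so this measure is invariant.
\end{proof}

\begin{rem}
The proof also allows the random measures $\mu_n(x)=\sum_{e^-=x}W_e/\sum_ec_e$, provided their means converge to $\mu$, because $\Delta\to0$. The total jump rate is then constant. So the discrete time walk, observed at times $\lfloor t\sum_ec_e\rfloor$, has the same limit. In particular the directed edge reinforced random walk converges to the annealed Brox diffusion.
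\end{rem}

\subsection{General environments}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(iv)]
We use Lindeberg's replacement method with a smoothed maximum, as in \cite{Ch}. By the matrix tree theorem, $\pi(x)$ and $G(x,y)$ are ratios of polynomials with nonnegative coefficients which are affine in each $W_e$. Unless it vanishes identically, the logarithm of such a ratio has the form $\log(a_1+a_2e^{\zeta_e})-\log(a_3+a_4e^{\zeta_e})$ with $a_i\ge0$. Its derivatives in $\zeta_e$ of orders $1,\dots,m+1$ are bounded by a constant depending only on $m$.

Suppose that the derivatives of a functional $\Psi$ in each $\zeta_e$, of these orders, are bounded by $b$. Replacing the variables one at a time and using Taylor's formula, we get
\begin{equation}\label{eq:lindeberg}
|\E\Psi(\hat\zeta)-\E\Psi(\zeta)|\le C_{m,K'}\,b\sum_ec_e^{-(m+1)/2}.
\end{equation}
This gives the convergence of the finite-dimensional distributions of $(\log\hat\pi_n,\hat G_n)$.

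For equicontinuity, fix $r,t>0$. Let $\Omega$ be the maximum of $\varphi(x)-\varphi(y)$ over $R(x,y)\le r$. With $\beta=1+2t^{-1}\log|V_n|$, set
\[
\Omega_\beta=\beta^{-1}\log\sum_{R(x,y)\le r}e^{\beta(\varphi(x)-\varphi(y))},\qquad\text{so that}\quad\Omega\le\Omega_\beta\le\Omega+t .
\]
A smooth cutoff function of $\Omega_\beta$ satisfies \eqref{eq:lindeberg} with $b=C_t\beta^m$. By \eqref{eq:match} it follows that $\PP(\hat\Omega\ge3t)\le\PP(\Omega\ge t)+o(1)$. Hence $\log\hat\pi_n$ is tight in supremum norm and asymptotically equicontinuous.

Markov's inequality and \eqref{eq:match} give $\max_e|\hat\zeta_e|\to0$ in probability. Thus $\|\hat M\|\le\|\hat\Lambda^{-1}\|$ is tight, and $\hat G_n$ is asymptotically equicontinuous by \eqref{eq:green} and \eqref{eq:kernel}. This proves the convergence in law. The proof of (iii) only uses this convergence and Lemma~\ref{lem:sep}, which is a property of the limit.
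\end{proof}

\subsection{Examples}\label{sec:examples}

\subsubsection{The interval}
Take $V_n=\{0,1/n,\dots,1\}$ with $c_e=n$, $o=0$ and $\mu_n(x)=1/n$. Then $\delta_n=O(n^{-1}\log n)$, and $m=2$ is allowed in \eqref{eq:match}. The increments of $\log\pi_n$ are i.i.d.\ and centred, with variance asymptotic to $2/n$. Hence $\pi=e^{\sqrt2\,b}$ for a Brownian motion $b$, and $G(x,y)=\pi(y)\int_0^{x\wedge y}\pi^{-1}$. The limiting generator is $f\mapsto\pi^{-1}(\pi f')'$ with Neumann conditions. Up to normalization, this is the generator of Brox's diffusion.

\subsubsection{The Sierpi\'nski gasket}
Take the graph of level $n$ with $c_e=(5/3)^n$. Its resistance metric is the restriction of that of the gasket. We have $\nu=\log3/\log(5/3)\approx2.15$ and $\delta_n=O(n(3/5)^n)$. The second condition in \eqref{eq:match} holds when $m+1>2\nu$, so $m=4$ suffices. We close by checking that the limit is not a Brownian motion in a random potential.

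\begin{prop}
On any space with an approximating sequence, $\pi$ is not deterministic. On the gasket, the Brox diffusion is non-reversible with positive probability.
\end{prop}

\begin{proof}
If $\pi$ were deterministic, it would equal $1$ because $\E\log\pi_n=0$. Let $x_n\to x\ne o$. Gaussian integration by parts and \eqref{eq:Dphi} give
\[
\E\big[\log\pi_n(x_n)\,\la\xi,dk_{x_n}\ra\big]=\E\la dk_{x_n},\Theta\,dMk_{x_n}\ra .
\]
All moments involved are bounded. So the left hand side would tend to $0$ and the right hand side to $\sqrt2\,\E G(x,x)$. This contradicts $G(x,x)=\pi(x)\rho(x,o)>0$.

On the gasket, fix $j\ge1$ and watch the chain on the vertices of level $j$. Its total jump rate at $s$ is at most $\sum_{t\ne s}G_{\{t\}}(s,s)^{-1}$, the sum being over these vertices. This is tight by \eqref{eq:rho} and Lemma~\ref{lem:sep}. So the jump rates converge in law, and their limits are obtained by inverting $G$. They are i.i.d.\ over the cells of level $j$, and their law is invariant under the symmetries of a cell.

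Suppose that the diffusion is almost surely reversible. Then $\tilde G$ is symmetric, and the limiting rates satisfy detailed balance. Let $Y,Y'$ be the rates in the two directions between two corners of a cell. A smallest hole is bordered by three edges from three different cells. If $\PP(Y>Y')>0$, then with positive probability the three clockwise rates all exceed the counterclockwise ones. This contradicts detailed balance. By symmetry, $Y=Y'$ almost surely. Hence $\pi=1$ on the vertices of level $j$, for every $j$, which contradicts the first claim.
\end{proof}

\end{document}
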